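\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Fundamental Fourier coefficients: short proofs]{Short proofs of sign changes and large values for fundamental Fourier coefficients of Siegel cusp forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
J\"a\"asaari, Lester and Saha showed that the fundamental Fourier coefficients of a Siegel cusp form of degree 2 change sign at least $X^{1-\eps}$ times among discriminants of size $X$. We give a short proof, valid in every large dyadic interval, in which Hecke's bound and Carlson's inequality replace shifted convolution sums and the circle method. We also reprove their theorem on large values, with a better constant and without a twisted moment of $L$-functions.
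\end{abstract}
\maketitle

\section{Introduction}

A Siegel cusp form $F\in S_k(\Gamma_0^{(2)}(N))$ of degree 2, weight $k$ and level $N$ is given by a series
\[
F(Z)=\sum_{S\in\Lambda_2}a(F,S)e^{2\pi i\operatorname{Tr}(SZ)},
\]
indexed by the positive definite matrices $S=\mat{a}{b/2}{b/2}{c}$ with $a,b,c\in\Z$. One calls $S$ \emph{primitive} when $\gcd(a,b,c)=1$, and \emph{fundamental} when $\disc(S)=b^2-4ac$ is the discriminant of a quadratic field, for instance when it is odd and squarefree.

The Hecke relations say little about the fundamental coefficients, and even their non-vanishing requires an argument. Saha \cite{Sa} and Saha--Schmidt \cite{SS} obtained $X^{5/8-\eps}$ non-zero ones with $|\disc(S)|\le X$. J\"a\"asaari, Lester and Saha \cite{JLS} then produced $X^{1-\eps}$ sign changes and $X^{1-\eps}$ large values, building on \cite{LR} and \cite{GKS} respectively. Das and Sarkar \cite{DS} have since treated sign changes in higher degree; their argument in half-integral weight follows \cite{JLS}. The aim of this paper is to simplify the proofs.

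\subsection{Main results}
Suppose that $k>2$ is even, that $N$ is odd and squarefree, and that $0\ne F\in S_k(\Gamma_0^{(2)}(N))$. For each prime $p\mid N$ we require $F$ to be an eigenfunction of the operator $U(p)$ defined by $a(U(p)F,S)=a(F,pS)$.

\medskip\noindent
\textbf{Theorem A.} (see Theorem \ref{t:siegel}) \emph{Let $F$ have real coefficients, let $\eps>0$, and let $X$ be sufficiently large. There are $R\ge X^{1-\eps}$ odd squarefree integers $X<n_1<\dots<n_R\le 2X$ and matrices $S_i\in\Lambda_2$ of discriminant $-n_i$ such that $a(F,S_i)a(F,S_{i+1})<0$ for $1\le i<R$.}

\medskip
This is \cite[Theorem A]{JLS}, except that the interval there is $[X,M_FX]$ with an unspecified constant $M_F$. We also obtain \cite[Theorem B]{JLS}, with $1/24$ in place of $1/82$.

\medskip\noindent
\textbf{Theorem B.} (see Theorem \ref{t:siegel}) \emph{Let $\eps>0$ and let $X$ be sufficiently large. For at least $X^{1-\eps}$ odd squarefree $n\in(X,2X]$, some $S\in\Lambda_2$ of discriminant $-n$ satisfies}
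\begin{equation}\label{e:B}
|a(F,S)|\ge n^{\frac k2-\frac34}\exp\Big(\frac1{24}\sqrt{\frac{\log n}{\log\log n}}\Big).
\end{equation}

The proof of Theorem A occupies Sections \ref{s:prelim}, \ref{s:signs} and \ref{s:siegel}; Section \ref{s:large} is for Theorem B. We do not treat Theorem C of \cite{JLS}, a separate upper bound conditional on GRH.

\subsection{The method and its relation to earlier work}
As in \cite{Sa,SS,JLS}, a Fourier--Jacobi coefficient of $F$ turns both theorems into statements about the normalized coefficients $c(n)$ of a cusp form of half-integral weight, which need not be an eigenform.

In \cite{LR,JLS}, sign changes are detected by comparing $|\sum c(n)|$ with $\sum|c(n)|$ in short intervals. The necessary cancellation comes from a power saving in twisted shifted convolution sums, proved with Jutila's circle method and Weil's bound for Kloosterman sums. We replace all of this by an elementary inequality for real sequences, Proposition \ref{p:key}. A sequence of signs with few jumps has a Fourier transform of small $L^1$-norm, even after restriction to squarefree integers. Pairing it with the cusp form, and using only Hecke's bound, shows that $\sum|c(n)|$ is small if there are few sign changes. Testing a function against its sign pattern is an old device, familiar from the Sturm--Hurwitz theorem (see \cite{EN}). The $L^1$-estimate is Carlson's inequality \cite{Ca}, with Hardy's proof. Additive characters were used to detect square factors in this setting in \cite{HKKL}.

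The lower bound for $\sum|c(n)|$ comes, as in \cite{LR,JLS}, from a second and a fourth moment. The fourth moment is proved as in those papers, by the Kohnen--Waldspurger formula and Heath-Brown's large sieve. The second moment is taken in \cite{JLS} from the proof of \cite[Proposition 3.7]{Sa}. We prove it directly, keeping Saha's use of the Hecke relation and of a lemma of Serre and Stark. Applying Deligne's bound \emph{after} removing the small primes makes his appeal to Duke--Iwaniec \cite{DI} unnecessary.

For Theorem B we use Soundararajan's resonance method \cite{So}, as do \cite{GKS,JLS}. They evaluate a twisted first moment of central $L$-values, and then make one $L$-value dominate several others. We apply the weight to $|c(n)|^2$ itself. The main term is then a Petersson inner product, to which each Hecke component contributes positively. Our weight is a high power of a sum over primes, as in Selberg's work on $\Omega$-theorems.

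\subsection{Notations}
We put $e(z)=e^{2\pi iz}$ and write $n\sim X$ for $X<n\le2X$. The letter $p$ denotes a prime and $\mu$ the M\"obius function. Unless stated otherwise, implied constants and the meaning of ``large'' may depend on $\eps$ and on the fixed cusp form.

\section{Preliminaries on forms of half-integral weight}\label{s:prelim}

\subsection{Standard facts}
In Sections \ref{s:prelim}--\ref{s:large}, $k\ge2$ is any integer, $\kappa=k+\frac12$, and $N$ is odd and squarefree. Let $S_\kappa(4M)$ be the space of cusp forms of weight $\kappa$ on $\Gamma_0(4M)$, with the theta multiplier and trivial character. We write its elements as
\[
h(z)=\sum_{n\ge1}c(h,n)n^{(\kappa-1)/2}e(nz),\qquad z=x+iy\in\mathbb H,
\]
and put $c(h,n)=0$ for $n\notin\Z$. Hecke's bound says that $\|h\|_\infty=\sup y^{\kappa/2}|h(z)|$ is finite. Let $\langle h,h'\rangle$ be $(4\pi)^\kappa/\Gamma(\kappa)$ times the mean value of $y^\kappa h\overline{h'}$ on $\Gamma\backslash\mathbb H$ for the measure $dx\,dy/y^2$. Here $\Gamma$ is any sufficiently small congruence subgroup. With $\|h\|^2=\langle h,h\rangle$, the classical Rankin--Selberg asymptotic gives
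\begin{equation}\label{e:RS}
D(h,X):=\sum_{n\sim X}|c(h,n)|^2=(\|h\|^2+o(1))X .
\end{equation}
(This also follows by Karamata's Tauberian theorem from Lemma \ref{l:RS}, whose proof is independent of the rest of the paper.)

For $p\nmid 2M$ put $\psi_p(n)=\big(\frac{(-1)^kn}{p}\big)$. The normalized Hecke operators $T_p=p^{1/2-k}T(p^2)$ are self-adjoint on $S_\kappa(4M)$, and by \cite[Theorem 1.7]{Sh}
\begin{equation}\label{e:hecke}
c(T_ph,n)=c(h,p^2n)+p^{-1/2}\psi_p(n)c(h,n)+c(h,n/p^2).
\end{equation}
Let $\psi$ be, up to sign, a real Dirichlet character of squarefree modulus $q$, possibly imprimitive. The twist defined by $c(h_\psi,n)=\psi(n)c(h,n)$ lies in $S_\kappa(4Mq^2)$; see \cite[Lemma 3.6]{Sh} and \cite[Lemma 4]{SeSt}. By \eqref{e:hecke}, twisting commutes with $T_p$ for $p\nmid 2Mq$.

The plus space $S^+_\kappa(4N)$ is cut out by the condition that $c(h,n)=0$ for $(-1)^kn\equiv2,3\pmod4$. We use three further results.

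\begin{enumerate}
\item[(K)] (Kohnen \cite{K82}, \cite[Corollary 1]{K85}.) The space $S_\kappa^+(4N)$ is spanned by forms with coefficients $c(f_0,r^2n)$, where $r\ell\mid N$ and $f_0\in S^+_\kappa(4\ell)$ is a newform. There is a newform $G$ of weight $2k$ and level $\ell$, with normalized eigenvalues $\lambda_G$, such that $T_pf_0=\lambda_G(p)f_0$ for $p\nmid2\ell$. If $n$ is squarefree and prime to $2\ell$, then either $c(f_0,n)=0$, or $d=(-1)^kn$ is a fundamental discriminant and $|c(f_0,n)|^2=C_{f_0}L(\frac12,G\otimes\chi_d)$, where $\chi_d=(\frac d\cdot)$.

\item[(S)] (Serre--Stark \cite[Lemma 7]{SeSt}.) Suppose that the coefficients of $0\ne h\in S_\kappa(4M)$ are supported on multiples of $p$. Then $p\mid M$, and the character of $\mathbb Q(\sqrt p)$ is defined modulo $4M/p$. In particular $p^2\mid M$ if $p$ is odd.

\item[(H)] (Heath-Brown \cite[Corollary 2]{HB}.) With $\chi$ running over the real primitive characters of conductor at most $X$,
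\[
\sum_\chi\Big|\sum_{m\le Y}a_m\chi(m)\Big|^2\ll_\eps(XY)^\eps(X+Y)\sum_{\substack{m_1,m_2\le Y\\ m_1m_2=\square}}|a_{m_1}a_{m_2}|.
\]
\end{enumerate}

\subsection{Removing the small primes}\label{s:g}
Fix $0\ne f\in S_\kappa^+(4N)$ until the end of Section \ref{s:large}. Let $Q$ be the product of the primes that divide $N$ or are less than $1000$, and define $g\in S_\kappa(4NQ^2)$ by
\[
c(g,n)=1_{(n,Q)=1}\,c(f,n).
\]
Then $g\neq0$. Indeed, delete the multiples of the primes $p\mid Q$ one prime at a time. On reaching $p$ the level is $4M$, where $M$ and $N$ are divisible by the same power of $p$. So by (S) the form does not become zero.

By (K), $g$ is a sum of simultaneous eigenforms of the $T_p$ with $p\nmid Q$. Grouping those with the same eigenvalues, we obtain pairwise orthogonal non-zero forms $g_1,g_2,\ldots\in S_\kappa(4NQ^2)$, finite in number, with
\begin{equation}\label{e:decomp}
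g=\sum_i g_i,\qquad T_pg_i=\lambda_i(p)g_i\quad(p\nmid Q).
\end{equation}
Each $\lambda_i$ belongs to a newform of weight $2k$, so $|\lambda_i(p)|\le2$ by Deligne's theorem. In particular $\|T_pg\|\le2\|g\|$.

\subsection{Two moment estimates}
\begin{proposition}\label{p:moments}
For $\eps>0$ and large $X$,
\[
\sum_{n\sim X}\mu^2(n)|c(g,n)|^2\gg X,\qquad \sum_{n\sim X}\mu^2(n)|c(g,n)|^4\ll X^{1+\eps}.
\]
\end{proposition}

\begin{proof}
If $n$ is not squarefree and $c(g,n)\ne0$, then $n=p^2m$ with $p\nmid Q$. Solving \eqref{e:hecke} for $c(g,p^2m)$ and applying Cauchy--Schwarz, we get
\begin{equation}\label{e:sieve}
\sum_{n\sim X}\mu^2(n)|c(g,n)|^2\ge D(g,X)-3\sum_{p\nmid Q}\Big(D\big(T_pg,\tfrac X{p^2}\big)+D\big(g,\tfrac X{p^2}\big)+D\big(g,\tfrac X{p^4}\big)\Big).
\end{equation}
By \eqref{e:RS}, $D(g_i,Y)\ll Y$ for all $Y>0$. Hence by \eqref{e:decomp} the $p$-th summand is $O(X/p^2)$, uniformly in $p$ and $X$. Divide by $X$ and let $X\to\infty$. By dominated convergence and \eqref{e:RS}, the right side tends to a limit that is at least
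\[
\|g\|^2\Big(1-3(4+1+1)\sum_{p>1000}p^{-2}\Big)>0 .
\]

For the fourth moment it suffices to consider the spanning forms in (K), at squarefree $n$ prime to $2N$. For these $n$, \eqref{e:hecke} gives $c(f_0,r^2n)=c(f_0,n)\prod_{p\mid r}(\lambda_G(p)-p^{-1/2}\psi_p(n))$. So we need
\begin{equation}\label{e:L2}
\sum_d|L(\tfrac12,G\otimes\chi_d)|^2\ll X^{1+\eps},
\end{equation}
where $d$ runs over fundamental discriminants prime to $2\ell$ with $|d|\sim X$. For any $\sigma>0$, the approximate functional equation gives
\[
|L(\tfrac12,G\otimes\chi_d)|\le\frac1\pi\bigg|\sum_{m\ge1}\frac{\lambda_G(m)\chi_d(m)}{\sqrt m}\int_{(\sigma)}\frac{\Gamma(k+s)}{\Gamma(k)}\Big(\frac{|d|\sqrt\ell}{2\pi m}\Big)^s\frac{ds}s\bigg|.
\]
Taking $\sigma$ large shows that the terms $m>X^{1+\eps}$ contribute $O(1)$. In the others take $\sigma=\eps$, move the sum inside the integral, and apply Cauchy--Schwarz in $s$ followed by (H). Since $\lambda_G(m)\ll m^\eps$ and $\sum_{m_1,m_2\le Y,\ m_1m_2=\square}(m_1m_2)^{-1/2}\ll Y^\eps$, the result is $\ll X^{1+O(\eps)}$. This proves \eqref{e:L2}.
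\end{proof}

\section{Sign changes in half-integral weight}\label{s:signs}

\subsection{Statement of the result}
\begin{theorem}\label{t:signs}
Let $0\ne f\in S^+_\kappa(4N)$ have real coefficients, and let $\eps>0$. For large $X$ there are $R\ge X^{1-\eps}$ squarefree integers $X<n_1<\dots<n_R\le2X$, prime to $2N$, with $c(f,n_i)c(f,n_{i+1})<0$ for $1\le i<R$.
\end{theorem}

We deduce this from an inequality that does not involve modular forms. For an absolutely summable sequence $u$, put $\widehat u(\alpha)=\sum_nu(n)e(n\alpha)$.

\begin{proposition}\label{p:key}
Let $u$ be real and absolutely summable, and let $X\ge1$. Let $R$ be the greatest length of an increasing sequence of squarefree integers $n\sim X$ along which $u$ is non-zero and alternates in sign. Then, with an absolute implied constant,
\[
\sum_{n\sim X}\mu^2(n)|u(n)|\ll X^{5/12}R^{1/12}\sup_\alpha|\widehat u(\alpha)|.
\]
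\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:signs}]
Take $u(n)=c(g,n)(n/X)^{(\kappa-1)/2}e^{-2\pi n/X}$ for $n\ge1$. This has the sign of $c(g,n)$, and $|u(n)|\gg|c(g,n)|$ for $n\sim X$. By Hecke's bound,
\[
|\widehat u(\alpha)|=X^{(1-\kappa)/2}|g(\alpha+i/X)|\le\|g\|_\infty X^{1/2}.
\]
With all sums over squarefree $n\sim X$, Proposition \ref{p:moments}, H\"older's inequality and Proposition \ref{p:key} give
\[
X^{1-\eps/2}\ll\frac{\big(\sum|c(g,n)|^2\big)^{3/2}}{\big(\sum|c(g,n)|^4\big)^{1/2}}\le\sum|c(g,n)|\ll X^{11/12}R^{1/12}.
\]
Thus $R\gg X^{1-6\eps}$ for every $\eps>0$. Finally, if $c(g,n)\ne0$ then $(n,2N)=1$ and $c(g,n)=c(f,n)$.
\end{proof}

\subsection{Proof of Proposition \ref{p:key}}
For a finitely supported sequence $v$, put $\|v\|_A=\int_{-1/2}^{1/2}|\widehat v(\alpha)|\,d\alpha$. Then
\begin{equation}\label{e:A}
\|v\|_A^2\le\sum_n|v(n)|^2,\qquad \|v\,1_{q\Z}\|_A\le\|v\|_A\quad(q\ge1).
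\end{equation}
The first inequality follows from Parseval's identity. The second holds because the transform of $v1_{q\Z}$ is an average of translates of $\widehat v$.

We may assume $R\ge1$. Cut $(X,2X]$ into $R$ intervals, on each of which $\mu^2u$ is non-negative or non-positive. Let $s=1$ or $s=-1$ on these intervals accordingly, and let $s=0$ elsewhere. Then
\begin{equation}\label{e:dual}
\sum_{n\sim X}\mu^2(n)|u(n)|=\sum_nu(n)s(n)\mu^2(n)\le\|s\mu^2\|_A\sup_\alpha|\widehat u(\alpha)|
\end{equation}
by Parseval's identity.

The bounded sequence $s(n)-s(n-1)$ has at most $R+1$ non-zero terms, and its transform is $(1-e(\alpha))\widehat s(\alpha)$. Hence $\int\alpha^2|\widehat s|^2\ll R$, while $\int|\widehat s|^2\ll X$, both integrals being over $[-\frac12,\frac12]$. Cauchy--Schwarz, with $\delta=\sqrt{R/X}$, gives
\begin{equation}\label{e:carlson}
\|s\|_A^2\le\int\frac{d\alpha}{\delta^2+\alpha^2}\int(\delta^2+\alpha^2)|\widehat s(\alpha)|^2\,d\alpha\ll\frac{\delta^2X+R}\delta\ll\sqrt{RX}.
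\end{equation}

For $Y\ge1$ write $\mu^2=\sum_{d\le Y}\mu(d)1_{d^2\Z}+\rho$, so that $\rho(n)=\sum_{d^2\mid n,\,d>Y}\mu(d)$. Sorting the pairs $d_1,d_2$ by $t=\gcd(d_1,d_2)$, we find
\[
\sum_{n\sim X}\rho(n)^2\le\sum_{d_1,d_2>Y}\frac{2X}{\operatorname{lcm}(d_1,d_2)^2}\le\sum_{t\ge1}\frac{2X}{t^2}\Big(\sum_{a>Y/t}\frac1{a^2}\Big)^2\ll\sum_{t\ge1}\frac X{\max(t,Y)^2}\ll\frac XY .
\]
By \eqref{e:A} and \eqref{e:carlson}, therefore,
\[
\|s\mu^2\|_A\le Y\|s\|_A+\|s\rho\|_A\ll Y(RX)^{1/4}+(X/Y)^{1/2}.
\]
Choose $Y=(2X/R)^{1/6}$ and insert this in \eqref{e:dual}. \qed

\section{Large values in half-integral weight}\label{s:large}

\subsection{Statement of the result}
\begin{theorem}\label{t:large}
Let $0\ne f\in S^+_\kappa(4N)$ and $\eps>0$. For large $X$, at least $X^{1-\eps}$ squarefree $n\sim X$ prime to $2N$ satisfy
\[
|c(f,n)|\ge\exp\Big(\frac1{23}\sqrt{\frac{\log n}{\log\log n}}\Big).
\]
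\end{theorem}

Let $X$ be large, so that no prime in $I=(\log X,\log^2X]$ divides $Q$. In the notation of \eqref{e:decomp}, put
\[
b_{i,p}=\frac{\lambda_i(p)\sqrt p}{p+1},\qquad P=\sum_{p\in I}b_{1,p}\psi_p,\qquad j=\Big\lfloor\frac{\log X}{64\log\log X}\Big\rfloor,\qquad W=P^{2j}.
\]
We write $\E w$ for the mean of a periodic function $w$ on $\Z$.

\begin{proposition}\label{p:weight}
For large $X$ we have $\E W\ge1$ and
\begin{gather}
\sum_{n\sim X}\mu^2(n)|c(g,n)|^2W(n)\gg e^{\sqrt{j/2}}X\,\E W,\label{e:res}\\
\sum_{n\sim X}W(n)\ll X\,\E W,\qquad \sum_{n\sim X}W(n)^4\ll X(16^j\,\E W)^4.\label{e:Wsums}
\end{gather}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:large}]
Let $V=\exp(\frac1{23}\sqrt{\log2X/\log\log2X})$, and let $\mathcal E$ be the set of squarefree $n\sim X$ with $|c(g,n)|>V$. Since $(2/23)^2<1/128$, we have $V^2=o(e^{\sqrt{j/2}})$. So by \eqref{e:Wsums} the terms with $n\notin\mathcal E$ can be dropped from \eqref{e:res}. H\"older's inequality, Proposition \ref{p:moments} and \eqref{e:Wsums} now give
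\[
X\,\E W\ll\sum_{n\in\mathcal E}|c(g,n)|^2W(n)\ll|\mathcal E|^{1/4}X^{(1+\eps)/2}X^{1/4}16^j\,\E W .
\]
As $16^j=X^{o(1)}$, we get $|\mathcal E|\gg X^{1-3\eps}$ for every $\eps>0$.
\end{proof}

\subsection{Two lemmas}
The first lemma is the Rankin--Selberg unfolding, made uniform in the level by counting lattice points.

\begin{lemma}\label{l:RS}
For $h,h'\in S_\kappa(4M)$ and all $Y>0$, with an implied constant depending only on $k$,
\[
\sum_{n\ge1}c(h,n)\overline{c(h',n)}e^{-n/Y}=\langle h,h'\rangle Y+O\big(\|h\|_\infty\|h'\|_\infty M^2Y^{2/3}\big).
\]
\end{lemma}

\begin{proof}
Let $\Gamma=\Gamma_1(4M)$ and $K(z,T)=\#\{\gamma\in\Gamma_\infty\backslash\Gamma:\operatorname{Im}\gamma z>1/T\}$. For a bounded continuous function $\Phi$ on $\Gamma\backslash\mathbb H$, unfolding gives
\[
J(T):=\int_{1/T}^\infty\int_0^1\Phi(z)\frac{dx\,dy}{y^2}=\int_{\Gamma\backslash\mathbb H}\Phi(z)K(z,T)\frac{dx\,dy}{y^2}.
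\]
The quotient is tiled by $O(M^2)$ translates $\sigma\mathcal F$ of the standard fundamental domain of $\mathrm{SL}_2(\Z)$. For $z\in\mathcal F$ put $\rho=\sqrt{Ty}$. Then $K(\sigma z,T)$ counts the coprime pairs $(c,d)\equiv(0,1)\sigma\pmod{4M}$ with $|cz+d|<\rho$.

Counting over $d$ and then over $c$, any residue class modulo $4M$ contains $\pi r^2/(16M^2y)+O(1+r)$ pairs with $|cz+d|<r$. Also $|cz+d|\ge1$ for non-zero pairs. So for $\rho\ge1$, M\"obius inversion gives
\[
K(\sigma z,T)=\sum_{\substack{m\le\rho\\(m,2M)=1}}\mu(m)\Big(\frac{\pi T}{16M^2m^2}+O\Big(\frac\rho m\Big)\Big)=C_MT+O\big((Ty)^{2/3}\big),
\]
where $C_M\ll1$ depends only on $M$. The final estimate also holds for $\rho<1$, when $K=0$. The function $y^{2/3}$ is integrable on $\mathcal F$. The case $\Phi=1$, in which $J(T)=T$, shows that $1/C_M$ is the volume of $\Gamma\backslash\mathbb H$. Hence
\begin{equation}\label{e:J}
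J(T)=T\operatorname{mean}(\Phi)+O(M^2T^{2/3}\sup|\Phi|)\qquad(T>0).
\end{equation}
Now take $\Phi=y^\kappa h\overline{h'}$. Since $\kappa>2$,
\begin{align*}
(\kappa-2)\int_0^1(1-t)^{\kappa-3}J(tT)\,dt&=\int_{1/T}^\infty\Big(y-\frac1T\Big)^{\kappa-2}\int_0^1h(z)\overline{h'(z)}\,dx\,dy\\
&=\frac{\Gamma(\kappa-1)}{(4\pi)^{\kappa-1}}\sum_nc(h,n)\overline{c(h',n)}e^{-4\pi n/T}.
\end{align*}
By \eqref{e:J}, the left side is $T\operatorname{mean}(\Phi)/(\kappa-1)+O(M^2T^{2/3}\sup|\Phi|)$. Put $T=4\pi Y$.
\end{proof}

The second lemma evaluates the main term. For the case of even $\nu$, compare \cite{DI}.

\begin{lemma}\label{l:local}
Let $h,h'\in S_\kappa(4M)$ and $p\nmid2M$. Suppose that $T_ph=\lambda h$, and put $b=\lambda\sqrt p/(p+1)$. Then for $\nu\ge1$,
\[
\langle h_{\psi_p^\nu},h'\rangle=\E\big(\psi_p^\nu(1+b\psi_p)\big)\langle h,h'\rangle .
\]
\end{lemma}

\begin{proof}
The mean on the right is $(1-1/p)b$ for odd $\nu$ and $1-1/p$ for even $\nu$. By definition $T_ph$ is a sum of $p^2+p$ terms, one for each coset in a double coset. Any two of these terms differ by the action of an element of $\Gamma_0(4M)$, which fixes $h'$. So each has inner product $\lambda\langle h,h'\rangle/(p^2+p)$ with $h'$.

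By the proof of \cite[Theorem 1.7]{Sh}, the middle term $p^{-1/2}h_{\psi_p}$ in \eqref{e:hecke} is the sum of $p-1$ of these terms. They are $\eta(\frac ap)h(z+a/p)$ for $1\le a<p$, with $\eta\ne0$ independent of $a$. Adding their inner products proves the odd case. It also follows that $\langle h(\cdot+a/p),h'\rangle$ is proportional to $(\frac ap)$ for $1\le a<p$, so these numbers sum to zero. Since $h_{\psi_p^2}=h-p^{-1}\sum_{a=0}^{p-1}h(\cdot+a/p)$, the even case follows.
\end{proof}

\subsection{Proof of Proposition \ref{p:weight}}
Note that $|b_{i,p}|\le2/\sqrt p<1/10$. By the Chinese remainder theorem, the $\psi_p$ are independent symmetric random variables under $\E$. They remain independent under each of the expectations
\[
\E_iw=\E\Big(w\prod_{p\in I}(1+b_{i,p}\psi_p)\Big).
\]

\emph{Step 1: the means of $W$.} The Rankin--Selberg prime number theorem states that $\sum_{p\le x}\lambda_1(p)^2\log p=(1+o(1))x$; see \cite[Theorem 3]{WY}. It gives $\sum_{p\in I}b_{1,p}^2=\log2+o(1)<1$. Put $v_p=b_{1,p}^2(1-1/p)$, so that $j\max_{p\in I}v_p=o(1)$. Every term in the expansion of $P^{2j}$ has non-negative mean. Keeping those in which $j$ distinct primes each occur twice, we get
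\[
\E W\ge\frac{(2j)!}{2^jj!}\Big(\sum_{p\in I}v_p-j\max_{p\in I}v_p\Big)^j\ge\Big(\frac{2j}e(\log2+o(1))\Big)^j\ge(j/2)^j.
\]
Comparison with Gaussian moments gives $\E(W^4)\le(8j-1)!!\le(8j)^{4j}\le(16^j\E W)^4$.

Next, $1+t\ge e^{t-t^2}$ for $|t|\le1/2$, the variable $P$ is symmetric, and $t\exp(t^{1/(2j)})$ is convex for $t\ge0$. So Jensen's inequality yields
\begin{equation}\label{e:gain}
\E_1W\ge\frac1e\E(We^P)\ge\frac1{2e}\E\big(W\exp(W^{1/(2j)})\big)\ge\frac1{2e}e^{\sqrt{j/2}}\,\E W.
\end{equation}

For $p\nmid Q$ put $W_p(n)=W(p^2n)$, and note that $W_p(p^2n)=W_p(n)$. We claim that
\begin{equation}\label{e:Wp}
\E_iW_p\le3\,\E_iW .
\end{equation}
If $p\notin I$ then $W_p=W$. If $p\in I$ then $W_p=(P-b_{1,p}\psi_p)^{2j}$. Once the other variables are fixed, one of the values $\psi_p=\pm1$ makes $W\ge W_p$, and each value has probability at least $1/3$. This proves \eqref{e:Wp}.

\smallskip
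\emph{Step 2: expansion into characters.} We have $\sum_{p\in I}|b_{1,p}|\le\log X$ for large $X$. So $W$ and each $W_p$ are linear combinations of products $\psi=\psi_{p_1}\cdots\psi_{p_{2j}}$, with coefficients of total absolute value at most $(\log X)^{2j}\le X^{1/32}$. Each product has a squarefree modulus $q\le(\log X)^{4j}\le X^{1/16}$. Splitting into complete periods gives
\[
\sum_{n\sim X}W(n)^r=X\,\E(W^r)+O(X^{3r/32})\qquad(r=1,4),
\]
and \eqref{e:Wsums} follows from Step 1.

Let $h=\sum\alpha_ig_i$ with $|\alpha_i|\le2$; this covers $g$ and every $T_pg$. Applying Lemma \ref{l:local} to one prime at a time gives $\langle(g_i)_\psi,g_{i'}\rangle=\E_i(\psi)\langle g_i,g_{i'}\rangle$, which vanishes for $i\ne i'$. Moreover $h_\psi=\sum_{a\bmod q}\beta_ah(\cdot+a/q)$ with $\sum|\beta_a|^2\le1$, so $\|h_\psi\|_\infty\ll q^{1/2}$. Thus Lemma \ref{l:RS} applies to $h_\psi$ and $h$, with $M=NQ^2q^2$ and error $O(q^{9/2}Y^{2/3})$. For $w=W$ or $w=W_p$, and all $Y>0$, we obtain
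\begin{equation}\label{e:smooth}
\sum_n|c(h,n)|^2w(n)e^{-n/Y}=Y\sum_i|\alpha_i|^2\|g_i\|^2\,\E_iw+O(X^{5/16}Y^{2/3}).
\end{equation}

\smallskip
\emph{Step 3: the sieve.} Following Karamata, approximate $x^{-1}1_{[e^{-2},e^{-1})}(x)$ on $[0,1]$ from above and below by polynomials, multiply by $x$, and put $x=e^{-t}$. This gives fixed finite linear combinations $\omega^\pm(t)$ of $e^{-t},e^{-2t},\dots$ with
\[
\omega^-\le1_{(1,2]}\le\omega^+\ \text{ on }(0,\infty),\qquad\int_0^\infty\omega^-\ge\tfrac12,\qquad\int_0^\infty\omega^+\le2 .
\]
Since $w\ge0$, the sum $\sum_{n\sim Y}|c(h,n)|^2w(n)$ therefore lies between $\frac12$ and $2$ times the main term of \eqref{e:smooth}, up to an error $O(X^{5/16}Y^{2/3})$.

Now insert the weight $W$ in the derivation of \eqref{e:sieve}. The term $D(g,X)$ acquires the weight $W$, and the three terms belonging to $p$ acquire the weight $W_p$. Using \eqref{e:Wp} and the convergence of $\sum p^{-4/3}$, we conclude that
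\[
\sum_{n\sim X}\mu^2(n)|c(g,n)|^2W(n)\ge\Big(\frac12-3\cdot2\cdot(4+1+1)\cdot3\sum_{p>1000}p^{-2}\Big)X\sum_i\|g_i\|^2\,\E_iW-O(X^{47/48}).
\]
The bracket exceeds $1/3$, and every $\E_iW$ is non-negative. Keeping only $i=1$ and using \eqref{e:gain} proves \eqref{e:res}. \qed

\section{Siegel cusp forms of degree 2}\label{s:siegel}

We return to the assumptions on $k$, $N$ and $F$ made in the introduction.

\subsection{Passing to half-integral weight}
The following reduction comes from \cite{Sa,SS}. It starts from a non-zero \emph{primitive} coefficient, so no earlier theorem on fundamental coefficients is needed.

\begin{lemma}\label{l:reduce}
There is a set $\mathcal P$ of primes not dividing $2N$, with $\#\{p\in\mathcal P:p\le X\}\gg X/\log X$ for large $X$, such that each $p\in\mathcal P$ admits a non-zero $f\in S^+_{k-1/2}(4Np)$ with the following property. If $p\nmid n$ and $c(f,n)\ne0$, then
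\[
a(F,S)=\tfrac12\,c(f,n)\,n^{\frac k2-\frac34}
\]
for some $S=\mat{*}{*}{*}{p}\in\Lambda_2$ of discriminant $-n$. If $F$ has real coefficients, so does $f$.
\end{lemma}

\begin{proof}
By Yamana's theorem \cite{Ya}, a non-zero form in $S_k(\Gamma_0^{(2)}(N))$ has a non-zero coefficient at $mS_0$ for some primitive $S_0$ and some $m\mid N$ (see also \cite[\S2]{SS}). The hypothesis on the $U$-operators makes $a(F,mS_0)$ a multiple of $a(F,S_0)$, so $a(F,S_0)\ne0$. A primitive positive definite binary form represents a positive proportion of the primes \cite[Theorem 1]{Iw}. Let $\mathcal P$ consist of the primes $p\nmid 2N$ represented by $S_0$.

For $p\in\mathcal P$, $n\ge1$ and $r^2\equiv-n\pmod{4p}$, put $S_{n,r}=\mat{(n+r^2)/4p}{r/2}{r/2}{p}$. The Eichler--Zagier map, applied to the $p$-th Fourier--Jacobi coefficient of $F$, shows that
\[
f(z)=\sum_{n\ge1}\ \sum_{\substack{r\bmod2p\\ r^2\equiv-n\ (4p)}}a(F,S_{n,r})\,e(nz)
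\]
lies in $S^+_{k-1/2}(4Np)$; see \cite[Theorem 5.6]{EZ} and \cite[Theorem 4.8]{MR}.

Since $k$ is even, $a(F,S)$ depends only on the $\mathrm{GL}_2(\Z)$-class of $S$. For fixed $n$, the class of $S_{n,r}$ depends only on $\pm r\bmod 2p$. If the inner sum is non-empty, it runs over the classes $\pm r$ for a single $r$, and these are distinct unless $p\mid n$. So it equals $2a(F,S_{n,r})$ if $p\nmid n$, and $a(F,S_{n,r})$ otherwise. Finally $S_0$ represents $p$, necessarily by a primitive vector, and is therefore equivalent to some $S_{n,r}$. Hence $f\ne0$.
\end{proof}

\subsection{Proofs of Theorems A and B}
As in \cite[\S5.3]{JLS}, one diagonal entry of the matrices can be prescribed.

\begin{theorem}\label{t:siegel}
Let $p\in\mathcal P$ and $\eps>0$, and let $X$ be large in terms of $F$, $p$ and $\eps$. Then Theorems A and B hold with all matrices of the form $\mat{*}{*}{*}{p}$ and all discriminants squarefree and prime to $2Np$.
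\end{theorem}

\begin{proof}
Take $f$ from Lemma \ref{l:reduce}. Since $Np$ is odd and squarefree, Theorems \ref{t:signs} and \ref{t:large} apply with $k-1$ and $Np$ in place of $k$ and $N$. The integers they supply are prime to $2Np$ and have $c(f,n)\ne0$, so Lemma \ref{l:reduce} attaches a matrix $S$ to each. For real $F$, the coefficient $a(F,S)$ has the sign of $c(f,n)$, which gives Theorem A. For Theorem B, the factor $\frac12$ is absorbed on replacing $1/23$ by $1/24$, which gives \eqref{e:B}.
\end{proof}

\end{document}
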